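\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathrm{L}^2}
\newcommand{\Hs}{\mathrm{H}^L_0}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rend}{\hspace*{\fill}$\triangle$}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Data-driven stabilization under measurement noise]
{Data-Driven Stabilization of Continuous-Time Systems under Measurement Noise: Convexity and Hardness}
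\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stabilization of an unknown continuous-time autoregressive system from input-output data corrupted by measurement noise of bounded energy, without relaxing the noise model. The set of data-consistent systems is nonconvex in general. First, we prove that it is convex whenever the data, at a larger noise level, determine the magnitude of the system polynomial on the imaginary axis within a given factor. The required ratio of noise levels depends only on this factor and on the number of channels, and a reweighting iteration locates the set without an initial guess. Next, for single-output systems, we obtain a convex condition that is necessary and sufficient for one linear controller of any order to stabilize all consistent systems. For any number of outputs, a linear matrix inequality characterizes quadratic stabilization up to an explicit factor. Finally, we show that under the usual rank condition alone, the largest tolerable noise level is NP-hard to approximate within any factor, even with one input and one output.
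\end{abstract}

\maketitle

\section{Introduction}
\subsubsection*{Motivation and literature review}
Data are called informative for stabilization if a single controller stabilizes every system that could have produced them \cite{Waarde2020}. When noise enters additively in the system equation and obeys a quadratic bound, these systems are described by a quadratic matrix inequality. Informativity for quadratic stabilization is then equivalent to a linear matrix inequality (LMI). This was shown for state data in \cite{Waarde2022}, for discrete-time input-output data in \cite{Waarde2024}, and for continuous-time input-output data by Wakaiki \cite{Wakaiki}, who left the case of measurement noise open.

Measurement noise is different because it is multiplied by the unknown coefficients, and because the same noise signal appears in every derivative of the data. The set of consistent systems is in general nonconvex \cite{Cerone,Miller}. Even finding one of its elements is a structured total least squares problem \cite{Markovsky}, which is usually treated by local optimization. Existing LMI methods therefore enlarge the noise class until a quadratic matrix inequality is recovered \cite{Bisoffi,Li,Bosso,Wakaiki2}. Their conditions are necessary only for the enlarged class, so a failed test does not tell whether the data or the method is at fault.

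\subsubsection*{Contributions}
We consider systems $R(d/dt)w=0$ of order $L$ with $m$ inputs and $p$ outputs, and we set $q\coloneqq m+p$. Let $\Sigma_\eps$ be the exact set of systems that explain the data with measurement noise of $\Ls$-norm at most $\eps$. Let $\gamma(\eta)$ be the largest factor by which the magnitudes of $R(i\omega)$ can differ between two systems in $\Sigma_\eta$ (Definition~\ref{def:spread}). Our positive results hold under the usual rank condition whenever
\begin{equation}\label{eq:main_cond}
\eta\ge 40\sqrt{q}\,\gamma(\eta)^2\,\eps\quad\text{for some $\eta>0$.}
\end{equation}
Neither the order, nor the length of the experiments, nor any condition number appears in \eqref{eq:main_cond}. If all channels are noisy, then $\gamma(\eta)$ is moderate as soon as some controller performs uniformly well on $\Sigma_\eta$ (Proposition~\ref{prop:necessary}). The results are as follows.
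\begin{enumerate}[label=\textup{\alph*)}]
\item The set $\Sigma_\eps$ is convex (Theorem~\ref{thm:convex}). An iteration that needs no initial model finds an ellipsoid that contains $\Sigma_\eps$ and on which the squared misfit is strongly convex, with condition number at most $32$ (Theorem~\ref{thm:algorithm}). Its stopping rule certifies these properties from the data.
\item For $p=1$, we give a necessary and sufficient convex condition for the existence of a linear time-invariant controller that stabilizes all of $\Sigma_\eps$ (Theorem~\ref{thm:exact}). The order of the controller is free, and no common Lyapunov function is required.
\item For every $p$, we give an LMI that is sufficient for quadratic stabilization and is necessary at a noise level larger by an explicit factor (Theorem~\ref{thm:LMI}). As the noise decreases, this factor tends to $1$ if $p=1$ and to $2\sqrt{p/3}$ otherwise.
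\item The rank condition alone, which suffices for equation noise \cite{Wakaiki}, does not suffice here. Unless $\mathrm{P}=\mathrm{NP}$, every polynomial-time sufficient condition rejects some single-input single-output data that would tolerate $2^L$ times more noise (Theorem~\ref{thm:hard}).
\end{enumerate}
The main idea is to let each system define its own inner product on the space of test functions. In these inner products, one number controls both the curvature of the misfit and its behavior far from the true system.

\subsubsection*{Comparison with related work}
The model class and the embedding of the data by test functions are taken from \cite{Wakaiki}, where the inner product is fixed. The subsequent paper \cite{Wakaiki2} allows measurement noise in state data, but treats the errors in the state and in its derivative as unrelated signals. The discrete-time results \cite{Bisoffi,Li} treat shifted copies of the noise in the same way. In \cite{Bosso}, a bound is assumed on a filtered residual. It is derived there from a bound on the measurement noise when $p=1$ and a bound on the poles is known. The methods of \cite{Miller} keep the structure of the noise in discrete time by means of sum-of-squares hierarchies.

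For the identification problem, Cifuentes \cite{Cifuentes} proved that a semidefinite relaxation of structured total least squares is exact for sufficiently small noise. It is also elementary that a smooth function is convex near a nondegenerate minimum. The content of a) is that the conclusion is global and holds up to the threshold \eqref{eq:main_cond}. Our iteration modifies that of Steiglitz and McBride \cite{SM}, whose convergence at high signal-to-noise ratio was studied in \cite{Stoica}. We weight by a whole ellipsoid of models instead of one estimate, in a way that resembles the computation of Lewis weights \cite{CohenPeng}. The use of local norms follows the theory of self-concordance \cite{NN}.

Once convexity is known, the proof of b) is the multiplier argument of Rantzer and Megretski \cite{RM}. The LMI in c) is a variant of the standard approximations of LMIs with ellipsoidal uncertainty \cite{BEN}.

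\subsubsection*{Organization}
Section~\ref{sec:data} describes the consistent systems by test functions. Section~\ref{sec:convex} proves convexity, and Section~\ref{sec:algorithm} presents the iteration. Stabilization is treated in Section~\ref{sec:stab} and hardness in Section~\ref{sec:hard}. An example and concluding remarks follow in Sections~\ref{sec:example} and~\ref{sec:conclusion}.

\subsubsection*{Notation}
We write $\partial\coloneqq d/dt$ and $\He X\coloneqq X+X^\top$. The set of real symmetric $n\times n$ matrices is $\mathbb{S}^n$, and inequalities between such matrices refer to definiteness. The Euclidean norm of a vector, or of the coefficients of a polynomial matrix, is $|\cdot|$. The symbol $\|\cdot\|$ without a subscript denotes an $\Ls$-norm or an operator norm, and ${}^*$ denotes the adjoint. The space $\Hs$ consists of the functions with $L$ square-integrable derivatives whose derivatives of orders $0,\dots,L-1$ vanish at both endpoints. A polynomial is Hurwitz if it has no zero in the closed right half-plane.

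\section{Systems consistent with the data}\label{sec:data}
We introduce the noise model in Section~\ref{sec:model} and express consistency through test functions in Section~\ref{sec:misfit}. The local norms used throughout the paper are defined in Section~\ref{sec:norms}.

\subsection{System and data}\label{sec:model}
Let $\Pp$ be the space of real $p\times q$ polynomial matrices
\[
A(\xi)=a(A)\begin{bmatrix}0_{p\times m}&I_p\end{bmatrix}\xi^L+\sum_{\ell=0}^{L-1}A_\ell\,\xi^\ell,\qquad a(A)\in\R .
\]
Let $\Pp_0$ and $\Pp_1$ be the subsets on which $a(A)=0$ and $a(A)=1$, respectively. Both have dimension $d\coloneqq pqL$. A \emph{system} is an element $R=[R_u\ \ R_y]$ of $\Pp_1$, and it represents the equation
\[
R_u(\partial)u+R_y(\partial)y=0 .
\]
The order $L$ is known.

The data are $K$ measured input-output trajectories $w_k\in\Ls([0,\tau_k];\R^q)$. We regard $w=(w_k)_{k=1}^K$ as an element of the orthogonal direct sum of these spaces. Let $\Gamma$ be a diagonal $q\times q$ matrix with diagonal entries in $\{0,1\}$, the last $p$ of which equal $1$. It selects the noisy channels. Thus every output is noisy, and each input may be noisy or exact. For $\eta\geq 0$, define
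\begin{align*}
\Sigma_\eta\coloneqq\{R\in\Pp_1:{}&\text{there is $e=(e_k)_{k=1}^K$ with $e=\Gamma e$ and $\|e\|\le\eta$}\\
&\text{such that $R(\partial)(w_k-e_k)=0$ for all $k$}\},
\end{align*}
where the equations hold in the sense of distributions on $(0,\tau_k)$. A noise level $\eps>0$ is given.

\begin{assumption}\label{as:basic}
The true system $R_s$ belongs to $\Sigma_\eps$. Moreover, no nonzero $A\in\Pp_0$ satisfies $A(\partial)w_k=0$ for all $k$.
\end{assumption}

The second part is the rank condition of \cite{Wakaiki}, stated there as the invertibility of a data Gramian. Assumption~\ref{as:basic} is in force in Sections~\ref{sec:data}--\ref{sec:stab}.

\subsection{Characterization by test functions}\label{sec:misfit}
Let $\Ht$ be the direct sum of the spaces $\Hs([0,\tau_k];\R^p)$, with norm $\|\phi^{(L)}\|$. For $A\in\Pp$ and $\phi\in\Ht$, define
\[
f_A(\phi)\coloneqq\langle A(-\partial)^\top\phi,\,w\rangle_{\Ls},\qquad
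N_A\phi\coloneqq\Gamma A(-\partial)^\top\phi .
\]
Both expressions are linear in $A$ and bounded in $\phi$. The following lemma, proved in Appendix~\ref{sec:appendix}, shows that $\|N_R\phi\|$ is an equivalent Hilbert norm on $\Ht$ for every system $R$.

\begin{lemma}\label{lem:coercive}
Let $R\in\Pp_1$, $\varrho\coloneqq1+L|R|$, and $\bar\tau\coloneqq\max\{1,\tau_1,\dots,\tau_K\}$. Then
\[
\|\phi^{(\ell)}\|\le 3\varrho^{p-1}\big(1+2pL\bar\tau(1+\varrho)\big)^{pL}\,\|N_R\phi\|
\]
for all $\phi\in\Ht$ and $\ell=0,\dots,L$.
\end{lemma}

Define the \emph{misfit} of $R\in\Pp_1$ by
\[
J(R)\coloneqq\sup_{\phi\ne0}\frac{f_R(\phi)}{\|N_R\phi\|}.
\]

\begin{lemma}\label{lem:misfit}
One has $\Sigma_\eta=\{R\in\Pp_1:J(R)\le\eta\}$ for all $\eta\ge0$. Moreover, $J^2$ is smooth on $\Pp_1$.
\end{lemma}
\begin{proof}
For $e=\Gamma e$, the equations $R(\partial)(w_k-e_k)=0$ hold if and only if $f_R(\phi)=\langle N_R\phi,e\rangle$ for all $\phi\in\Ht$. This implies $J(R)\le\|e\|$. Conversely, by Lemma~\ref{lem:coercive}, $N_R\phi\mapsto f_R(\phi)$ is a well-defined functional of norm $J(R)$ on the closed subspace $\Ran N_R$. Its Riesz representer is an admissible noise of norm $J(R)$.

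Identifying $f_R$ with a vector in $\Ht$, we have
\begin{equation}\label{eq:J_formula}
J(R)^2=\langle f_R,(N_R^*N_R)^{-1}f_R\rangle .
\end{equation}
The operator $N_R^*N_R$ is boundedly invertible and polynomial in $R$. Hence $J^2$ is smooth.
\end{proof}

\subsection{Local norms and sensitivity}\label{sec:norms}
For $R\in\Pp_1$ and $A\in\Pp$, define
\[
\|A\|_R\coloneqq\sup_{\phi\ne0}\frac{f_A(\phi)}{\|N_R\phi\|},\qquad
|A|_R\coloneqq\sup_{\phi\ne0}\frac{\|N_A\phi\|}{\|N_R\phi\|}.
\]
The first quantity measures how visible $A$ is in the data, and the second measures the size of $A$ relative to $R$. Note that $J(R)=\|R\|_R$. The seminorm $\|\cdot\|_R$ is Euclidean, and it is a norm on $\Pp_0$ by Assumption~\ref{as:basic}.

\begin{definition}
Let $E_1,\dots,E_d$ be a $\|\cdot\|_R$-orthonormal basis of $\Pp_0$. The \emph{sensitivity} at $R$ is
\[
s(R)\coloneqq\sup_{\phi\neq0}\frac{\big(\sum_{i=1}^d\|N_{E_i}\phi\|^2\big)^{1/2}}{\|N_R\phi\|}.
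\]
\end{definition}

The numerator is the Hilbert--Schmidt norm of $A\mapsto N_A\phi$ on $(\Pp_0,\|\cdot\|_R)$, so it does not depend on the basis. By Lemma~\ref{lem:coercive}, $s(R)$ is finite.

\begin{lemma}\label{lem:local}
The following statements hold for $R,R'\in\Pp_1$.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $A_1,\dots,A_r\in\Pp_0$ satisfy $\|\sum_jg_jA_j\|_R\le c|g|$ for all $g\in\R^r$, then
\[
\sum_{j=1}^r\|N_{A_j}\phi\|^2\le c^2s(R)^2\|N_R\phi\|^2\quad\text{for all $\phi\in\Ht$.}
\]
In particular, $|A|_R\le s(R)\|A\|_R$ for all $A\in\Pp_0$.
\item Let $t\coloneqq|R'-R|_R$. Then $\|A\|_R\le(1+t)\|A\|_{R'}$ for all $A\in\Pp$. If $t<1$, then also
\[
\|A\|_{R'}\le\frac{\|A\|_R}{1-t}\quad\text{and}\quad s(R')\le\frac{1+t}{1-t}\,s(R).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
a) Composition with the map $g\mapsto\sum_jg_jA_j$, whose norm is at most $c$, multiplies the Hilbert--Schmidt norm of $A\mapsto N_A\phi$ by at most $c$.

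b) The bounds on the seminorms follow from
\[
(1-t)\|N_R\phi\|\le\|N_{R'}\phi\|\le(1+t)\|N_R\phi\|.
\]
For the last assertion, apply a) with $c=1+t$ to a $\|\cdot\|_{R'}$-orthonormal basis of $\Pp_0$, and use the left inequality.
\end{proof}

\section{Convexity of the set of consistent systems}\label{sec:convex}
In Section~\ref{sec:spread}, we show that \eqref{eq:main_cond} makes the product of the noise level and the sensitivity small. In Section~\ref{sec:convex_proof}, we deduce convexity from the smallness of this product.

\subsection{A bound on the sensitivity}\label{sec:spread}
\begin{definition}\label{def:spread}
The \emph{spread} $\gamma(\eta)\in[1,\infty]$ is the infimum of all $\gamma\ge1$ such that
\[
|\Gamma R(i\omega)^*v|\le\gamma\,|\Gamma R'(i\omega)^*v|
\]
for all $R,R'\in\Sigma_\eta$, $\omega\in\R$, and $v\in\mathbb{C}^p$.
\end{definition}

For example, if $p=1$ and the inputs are exact, then $\gamma(\eta)\le2$ means that the data determine the modulus of the denominator $R_y(i\omega)$ within a factor of two.

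\begin{proposition}\label{prop:spread}
Suppose that $\gamma\coloneqq\gamma(\eta)$ satisfies $\gamma\eps<\eta$. Then
\[
s(R)\le\frac{\sqrt{2q}\,\gamma^2}{\eta-\gamma\eps}\quad\text{for all $R\in\Sigma_\eps$.}
\]
In particular, \eqref{eq:main_cond} implies that $\eps s(R)\le1/25$ for all $R\in\Sigma_\eps$.
\end{proposition}
\begin{proof}
Let $R\in\Sigma_\eps$, and let $A\in\Pp_0$ satisfy $\|A\|_R<r\coloneqq\eta/\gamma-\eps$. Consider the set of all $t\in[-1,1]$ with $R+tA\in\Sigma_\eta$. It is closed and contains $0$. For $t$ in this set, Plancherel's theorem gives $\|N_R\phi\|\le\gamma\|N_{R+tA}\phi\|$, where test functions are extended by zero. Hence
\[
J(R+tA)\le\gamma\|R+tA\|_R<\gamma(\eps+r)=\eta .
\]
Since $J$ is continuous, the set is also open in $[-1,1]$. Therefore $R\pm A\in\Sigma_\eta$. Writing $2A=(R+A)-(R-A)$, we obtain
\[
|\Gamma A(i\omega)^*v|\le\gamma|\Gamma R(i\omega)^*v|\quad\text{for all $\omega$ and $v$.}
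\]

Fix $\omega$ and $v$. We have shown that the real-linear map $A\mapsto\Gamma A(i\omega)^*v$ from $(\Pp_0,\|\cdot\|_R)$ to $\mathbb{C}^q$ has norm at most $(\gamma/r)|\Gamma R(i\omega)^*v|$. Its rank is at most $2q$, whatever the order $L$. Thus
\[
\sum_{j=1}^d|\Gamma E_j(i\omega)^*v|^2\le\frac{2q\gamma^2}{r^2}\,|\Gamma R(i\omega)^*v|^2 .
\]
Take for $v$ the Fourier transform of $\phi_k$ at $\omega$, integrate over $\omega$, and sum over $k$. This gives $s(R)\le\sqrt{2q}\,\gamma/r$, which is the first assertion. Under \eqref{eq:main_cond}, it yields $\eps s(R)\le\sqrt2/39<1/25$.
\end{proof}

The spread is bounded by closed-loop quantities. Let $C$ be an $m\times q$ polynomial matrix such that $\det\left[\begin{smallmatrix}C\\R\end{smallmatrix}\right]$ is Hurwitz, and define
\[
T_R\coloneqq\begin{bmatrix}C\\R\end{bmatrix}^{-1}\begin{bmatrix}0\\I_p\end{bmatrix}.
\]
In the loop closed by the controller $C$, the matrix $T_R$ maps a disturbance in the system equation to the input-output pair. The matrix $T_RR$ maps measurement noise to the measured signal.

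\begin{proposition}\label{prop:necessary}
Let $\Gamma=I_q$ and $\gamma_1,\gamma_2\ge1$. Suppose that one controller $C$ stabilizes all systems in $\Sigma_\eta$ in the above sense and that
\[
\|T_R(i\omega)R(i\omega)\|\le\gamma_1,\qquad|T_{R'}(i\omega)v|\le\gamma_2|T_R(i\omega)v|
\]
for all $R,R'\in\Sigma_\eta$, $\omega\in\R$, and $v\in\mathbb{C}^p$. Then $\gamma(\eta)\le\gamma_1\gamma_2$.
\end{proposition}
\begin{proof}
Evaluate all matrices at $i\omega$. Since $RT_R=I_p$, the minimum-norm right inverse $R^+=R^*(RR^*)^{-1}$ exists, and $T_R=T_RRR^+$. Hence $|R^+v|\le|T_Rv|\le\gamma_1|R^+v|$, that is,
\[
(RR^*)^{-1}\le T_R^*T_R\le\gamma_1^2(RR^*)^{-1}.
\]
It follows that $(R'R'^*)^{-1}\le\gamma_1^2\gamma_2^2(RR^*)^{-1}$. Taking inverses completes the proof.
\end{proof}

From now on, we use \eqref{eq:main_cond} only through the bound on $\eps s(R)$. That bound is weaker. It can hold when the spread is infinite, for instance when the inputs are exact and there are poles on the imaginary axis.

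\subsection{Enclosure and convexity}\label{sec:convex_proof}
Let $R\in\Sigma_\eta$ satisfy $\theta\coloneqq\eta s(R)<1$. For $c\ge1$, define the compact ellipsoid
\[
\El_c(R,\eta)\coloneqq\Big\{R'\in\Pp_1:\|R'\|_R\le c\eta\,\frac{1+\theta}{1-\theta}\Big\}.
\]
The first lemma excludes consistent systems far from $R$.

\begin{lemma}\label{lem:enclosure}
Suppose that $(2c+1)\theta<1$. Then $\Sigma_\eta\subseteq\El_1(R,\eta)$, and every $R'\in\El_c(R,\eta)$ satisfies
\[
|R'-R|_R\le\frac{2c\theta}{1-\theta}\quad\text{and}\quad J(R')\le\frac{c(1+\theta)}{1-(2c+1)\theta}\,\eta .
\]
\end{lemma}
\begin{proof}
For $R'\in\Pp_1$, put $t\coloneqq|R'-R|_R$. Lemma~\ref{lem:local}.a) gives
\begin{equation}\label{eq:t_bound}
t\le s(R)\big(\|R'\|_R+\eta\big).
\end{equation}
If $R'\in\Sigma_\eta$, then $\|R'\|_R\le(1+t)\eta$ by Lemma~\ref{lem:local}.b), however large $t$ is. Hence $t\le\theta(2+t)$, so $1+t\le(1+\theta)/(1-\theta)$ and $R'\in\El_1(R,\eta)$.

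If $R'\in\El_c(R,\eta)$, then \eqref{eq:t_bound} and $c\ge1$ yield $t\le2c\theta/(1-\theta)<1$. The bound on the misfit follows from $J(R')\le\|R'\|_R/(1-t)$.
\end{proof}

The second lemma bounds the curvature of the misfit by the same quantity.

\begin{lemma}\label{lem:hessian}
Let $R\in\Pp_1$ satisfy $\mu\coloneqq J(R)s(R)\le1/2$. Then, for all $A\in\Pp_0$,
\[
(1-3\mu)(1-\mu)\|A\|_R^2\le\frac12\,\frac{d^2}{dt^2}J(R+tA)^2\Big|_{t=0}\le(1+2\mu)^2\|A\|_R^2 .
\]
\end{lemma}
\begin{proof}
Formula \eqref{eq:J_formula} is valid for every equivalent inner product on $\Ht$. In this proof, we use the one that makes $N_R$ an isometry. Let $g$ and $h$ represent $f_R$ and $f_A$, so that $\|g\|=J(R)$ and $\|h\|=\|A\|_R$. With $V\coloneqq N_R^*N_A+N_A^*N_R$, we have
\[
J(R+tA)^2=\big\langle g+th,\,(I+tV+t^2N_A^*N_A)^{-1}(g+th)\big\rangle .
\]
The inverse equals $I-tV+t^2(V^2-N_A^*N_A)+O(t^3)$. Hence the coefficient of $t^2$ is
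\[
\|h-Vg\|^2-\|N_Ag\|^2 .
\]
Since $\|N_A\|=|A|_R\le s(R)\|h\|$, we obtain $\|N_Ag\|\le\mu\|h\|$ and $\|Vg\|\le2\mu\|h\|$. It remains to note that $(1-2\mu)^2-\mu^2=(1-3\mu)(1-\mu)$.
\end{proof}

Combining the two lemmas, we obtain the first main result.

\begin{theorem}\label{thm:convex}
Let $R\in\Sigma_\eta$ satisfy $\theta\coloneqq\eta s(R)\le1/10$, and set $\El\coloneqq\El_1(R,\eta)$. Then the following statements hold.
\begin{enumerate}[label=\textup{\alph*)}]
\item $\Sigma_\eta\subseteq\El\subseteq\Sigma_{\eta(1+\theta)/(1-3\theta)}$.
\item For all $R'\in\El$ and $A\in\Pp_0$, one has $s(R')\le\frac{11}{7}s(R)$ and
\[
\frac18\|A\|_R^2\le\frac12\,\frac{d^2}{dt^2}J(R'+tA)^2\Big|_{t=0}\le4\|A\|_R^2 .
\]
\item The set $\Sigma_{\eta'}$ is compact and convex for every $\eta'\le\eta$, and $J$ has a unique global minimizer on $\Pp_1$.
\end{enumerate}
In particular, $\Sigma_\eps$ is compact and convex if \eqref{eq:main_cond} holds.
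\end{theorem}
\begin{proof}
Statement a) is Lemma~\ref{lem:enclosure} with $c=1$. For $R'\in\El$, the same lemma gives $|R'-R|_R\le2/9$ and $J(R')\le\frac{11}{7}\eta$. By Lemma~\ref{lem:local}.b),
\[
s(R')\le\tfrac{11}{7}s(R)\quad\text{and}\quad\tfrac{9}{11}\|A\|_R\le\|A\|_{R'}\le\tfrac97\|A\|_R .
\]
Thus $J(R')s(R')\le121/490<1/4$. By Lemma~\ref{lem:hessian} at $R'$, the middle term in b) lies between $\frac{3}{16}\|A\|_{R'}^2$ and $\frac94\|A\|_{R'}^2$, and b) follows.

By a), each $\Sigma_{\eta'}$ with $\eta'\le\eta$ is a sublevel set of the restriction of $J^2$ to $\El$. This restriction is strongly convex, which proves c). The last assertion follows from Proposition~\ref{prop:spread} and from c) with $R=R_s$ and $\eta=\eps$.
\end{proof}

\section{Locating the consistent systems}\label{sec:algorithm}
Theorem~\ref{thm:convex} needs one system of small misfit. Local minimization of $J$ need not produce such a system. We show in this section how to find one.

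Let $B_0\coloneqq[0\ \ I_p]\xi^L$, and let $B_1,\dots,B_d$ be the monomial basis of $\Pp_0$. In this section, we identify $A\in\Pp$ with its coordinate vector in $\R^{d+1}$, so that $a(A)=B_0^\top A$. For $X\in\mathbb{S}^{d+1}$ with $X>0$, define a Hilbert norm on $\Ht$ and a Gramian $\Pi(X)\in\mathbb{S}^{d+1}$ by
\[
\|\phi\|_X^2\coloneqq\sum_{i,j=0}^dX_{ij}\langle N_{B_i}\phi,N_{B_j}\phi\rangle,\qquad
A^\top\Pi(X)A\coloneqq\sup_{\phi\ne0}\frac{f_A(\phi)^2}{\|\phi\|_X^2}.
\]
If $X=\sum_iA_iA_i^\top$, then $\|\phi\|_X^2=\sum_i\|N_{A_i}\phi\|^2$. In particular, $\|\phi\|_X$ is monotone in $X$. Starting from $X_0\coloneqq I_{d+1}$, we compute
\begin{equation}\label{eq:iteration}
\widehat R_j\coloneqq\operatorname*{arg\,min}_{R\in\Pp_1}R^\top\Pi(X_j)R,\qquad
X_{j+1}\coloneqq\Big(B_0B_0^\top+\frac{\Pi(X_j)}{2\eps^2}\Big)^{-1}.
\end{equation}
Both are well defined because $\Pi(X_j)$ is positive definite on $\Pp_0$. We stop as soon as
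\begin{equation}\label{eq:stop}
J(\widehat R_j)\le2\eps\quad\text{and}\quad\eps s(\widehat R_j)\le1/20 .
\end{equation}

\begin{theorem}\label{thm:algorithm}
The following statements hold for the iteration \eqref{eq:iteration}.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $\eps s(R_s)\le1/25$, and in particular if \eqref{eq:main_cond} holds, then \eqref{eq:stop} is satisfied after
$O\big(pL\log(d+|R_s|+\bar\tau)\big)$
steps, with an absolute implied constant.
\item Whenever \eqref{eq:stop} is satisfied, the conclusions of Theorem~\ref{thm:convex} hold with $R=\widehat R_j$ and $\eta=2\eps$. Moreover, $\eps s(R)\le1/10$ for all $R\in\Sigma_\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement b) is immediate from Theorem~\ref{thm:convex}. To prove a), let $\theta\coloneqq\eps s(R_s)$, and define
\[
\lambda_j\coloneqq(R_s^\top X_j^{-1}R_s)^{1/2},\qquad
\kappa_j\coloneqq\sup_{\phi\ne0}\frac{\|\phi\|_{X_j}}{\|N_{R_s}\phi\|}.
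\]
Since $R_sR_s^\top\le\lambda_j^2X_j$, we have $\|N_{R_s}\phi\|\le\lambda_j\|\phi\|_{X_j}$. Therefore
\begin{equation}\label{eq:compare}
\kappa_j^{-1}\|A\|_{R_s}\le(A^\top\Pi(X_j)A)^{1/2}\le\lambda_j\|A\|_{R_s}\quad\text{for all $A\in\Pp$.}
\end{equation}
Taking $A=R_s$ and using $\|R_s\|_{R_s}\le\eps$, we obtain
\begin{equation}\label{eq:lambda}
\lambda_{j+1}^2\le1+\lambda_j^2/2 .
\end{equation}

Next, let $A_0,\dots,A_d$ be the columns of $X_{j+1}^{1/2}$, and write $A_i=a_iR_s+A_i'$ with $A_i'\in\Pp_0$. For $g\in\R^{d+1}$, the element $A=\sum_ig_iA_i$ satisfies $A^\top X_{j+1}^{-1}A=|g|^2$. By \eqref{eq:iteration} and \eqref{eq:compare},
\[
|a(A)|\le|g|\quad\text{and}\quad\|A\|_{R_s}\le\sqrt2\,\eps\kappa_j|g| .
\]
It follows that $\sum_ia_i^2\le1$ and $\|\sum_ig_iA_i'\|_{R_s}\le(1+\sqrt2\kappa_j)\eps|g|$. Minkowski's inequality and Lemma~\ref{lem:local}.a) now give
\[
\|\phi\|_{X_{j+1}}\le\|N_{R_s}\phi\|+\Big(\sum_i\|N_{A_i'}\phi\|^2\Big)^{1/2}
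\le\big(1+\theta(1+\sqrt2\kappa_j)\big)\|N_{R_s}\phi\| .
\]
Since $\theta\le1/25$, this shows that
\begin{equation}\label{eq:kappa}
\kappa_{j+1}\le1.04+0.06\,\kappa_j .
\end{equation}

By \eqref{eq:lambda} and \eqref{eq:kappa}, $\lambda_j^2\le2+2^{-j}\lambda_0^2$ and $\kappa_j\le1.11+2^{-j}\kappa_0$. Hence $\kappa_j\lambda_j\le5/3$ once $2^j\ge25(\kappa_0+\lambda_0^2)$. We have $\lambda_0\le|R_s|$, and $\kappa_0$ is at most $\sqrt{d+1}$ times the constant in Lemma~\ref{lem:coercive}. So this happens within the stated number of steps.

Fix such a $j$. By the minimality of $\widehat R_j$,
\[
R_s^\top\Pi(X_j)R_s=\widehat R_j^\top\Pi(X_j)\widehat R_j+(\widehat R_j-R_s)^\top\Pi(X_j)(\widehat R_j-R_s).
\]
Together with \eqref{eq:compare}, this bounds both $\|\widehat R_j\|_{R_s}$ and $\|\widehat R_j-R_s\|_{R_s}$ by $5\eps/3$. Thus $|\widehat R_j-R_s|_{R_s}\le1/15$. Lemma~\ref{lem:local}.b) gives $J(\widehat R_j)\le25\eps/14$ and $\eps s(\widehat R_j)\le8/175$, which imply \eqref{eq:stop}.
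\end{proof}

After the iteration has stopped, the global minimizer of the misfit is obtained by minimizing a strongly convex function over a known ellipsoid. The minimization of a linear function over $\Sigma_\eps$ is likewise a smooth convex program in $d$ variables.

\begin{remark}
The entries of $\Pi(X)$ are the inner products of the Riesz representers of $f_{B_0},\dots,f_{B_d}$. On each interval, these are weak solutions of a linear boundary value problem with constant coefficients, so the data are never differentiated. The same applies to $J(R)$ and $\|\cdot\|_R$. Given the basis $(E_i)$, the number $s(R)^2$ is the supremum of a Rayleigh quotient with constant coefficients. Theorem~\ref{thm:algorithm} counts such linear computations and not bit operations. \rend
\end{remark}

\begin{remark}
Process noise can be included. If $R(\partial)(w-e)=Wv$ with a known matrix $W$ and $\|e\|^2+\|v\|^2\le\eps^2$, then we append the component $a(A)W^\top\phi$ to $N_A\phi$. The results stated in terms of the sensitivity keep their proofs, which use only Lemma~\ref{lem:coercive} and the linearity of $A\mapsto N_A$. \rend
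\end{remark}

\section{Data-driven stabilization}\label{sec:stab}
Section~\ref{sec:exact} characterizes informativity for stabilization exactly for single-output systems. Section~\ref{sec:LMI} treats quadratic stabilization for any number of outputs.

\subsection{Informativity for stabilization}\label{sec:exact}
A \emph{controller} is a real $m\times q$ polynomial matrix $C=[C_u\ \ C_y]$ of any degree such that $\det C_u\ne0$ and $C_u^{-1}C_y$ is proper. It imposes $C_u(\partial)u+C_y(\partial)y=0$. It \emph{stabilizes} $R$ if $\det\left[\begin{smallmatrix}C\\R\end{smallmatrix}\right]$ is Hurwitz, that is, if all closed-loop trajectories tend to zero.

\begin{definition}
The data are \emph{informative for stabilization at level $\eps$} if some controller stabilizes every $R\in\Sigma_\eps$.
\end{definition}

\begin{theorem}\label{thm:exact}
Let $p=1$, and suppose that $\eps s(\bar R)\le1/10$ for some $\bar R\in\Sigma_\eps$. This is the case if \eqref{eq:main_cond} or \eqref{eq:stop} holds. Then the following statements are equivalent.
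\begin{enumerate}[label=\textup{(\roman*)}]
\item The data are informative for stabilization at level $\eps$.
\item There exist $n\ge0$ and a real polynomial vector $M=\left[\begin{smallmatrix}M_u\\M_y\end{smallmatrix}\right]$ with $q$ entries of degree at most $n$ such that
\begin{equation}\label{eq:exact}
\min\Big\{\operatorname{Re}\frac{R(i\omega)M(i\omega)}{(1+i\omega)^{L+n}}:
R\in\El_1(\bar R,\eps),\ J(R)^2\le\eps^2\Big\}\ge1
\end{equation}
for all $\omega\in\R$.
\end{enumerate}
Condition \eqref{eq:exact} is convex in $M$, and the minimization in it is a convex program. If \textup{(ii)} holds, then any left coprime factorization $C_u^{-1}C_y=-M_u/M_y$ gives a controller that stabilizes every $R\in\Sigma_\eps$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:convex}, the minimization is a convex program whose feasible set is the compact convex set $\Sigma_\eps$. Its value is concave in $M$. For the equivalence, we argue as in \cite{RM}.

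For a controller $C$, let $M^\circ$ be the vector of signed maximal minors of $C$, so that $\det\left[\begin{smallmatrix}C\\R\end{smallmatrix}\right]=RM^\circ$ and $CM^\circ=0$. Then $M^\circ_y=\det C_u$, and $M_u^\circ/M_y^\circ=-C_u^{-1}C_y$ is proper. Hence $RM^\circ$ has degree $L+\deg M^\circ_y$, and its leading coefficient does not depend on $R\in\Pp_1$.

First, suppose that (ii) holds, and let $R\in\Sigma_\eps$. The function $RM/(1+\xi)^{L+n}$ is proper and has no pole in the closed right half-plane. By the minimum principle, its real part is at least $1$ there and at infinity. Thus $RM$ is Hurwitz of degree $L+n$. Since $\deg R_u<L$, this forces $\deg M_y=n$, so $M_u/M_y$ is proper. Let $C$ come from a left coprime factorization as stated. Then $CM=0$, and the entries of $M^\circ$ have no common zero. Therefore $M$ is a polynomial multiple of $M^\circ$. It follows that $RM^\circ$ divides $RM$ and is Hurwitz.

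Conversely, suppose that $C$ stabilizes every $R\in\Sigma_\eps$, and define $F_R\coloneqq RM^\circ/(\bar RM^\circ)$. For each $\omega\in\R\cup\{\infty\}$, the set $\{F_R(i\omega):R\in\Sigma_\eps\}$ is compact and convex, contains $1$, and does not contain $0$. Hence the principal arguments of its points form a closed interval of length less than $\pi$. The endpoints are continuous in $\omega$, and the midpoint $\alpha(\omega)$ is an odd function. By compactness, there exists $\delta>0$ such that
\[
|\arg F_R(i\omega)-\alpha(\omega)|\le\pi/2-2\delta\quad\text{for all $R\in\Sigma_\eps$ and all $\omega$.}
\]
Let $z\coloneqq(1-\xi)/(1+\xi)$, which maps the extended imaginary axis onto the unit circle. By Fej\'er's theorem, there is a real polynomial $g$ with $|\operatorname{Im}g(z)-\alpha(\omega)|\le\delta$ for $\xi=i\omega$. Then $\operatorname{Re}(e^{-g(z)}F_R(\xi))$ is bounded below by a positive constant on the imaginary axis, uniformly in $R\in\Sigma_\eps$. We have
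\[
e^{-g(z)}F_R(\xi)=\frac{R(\xi)}{(1+\xi)^L}\,\Psi(z),\qquad
\Psi(z)\coloneqq e^{-g(z)}\,\frac{(1+\xi)^LM^\circ(\xi)}{\bar R(\xi)M^\circ(\xi)} .
\]
The factor $R(\xi)/(1+\xi)^L$ is uniformly bounded on the axis. The function $\Psi$ is holomorphic near the closed unit disk and has real Taylor coefficients. Hence a positive lower bound persists when $\Psi$ is replaced by its Taylor polynomial of sufficiently large degree $n$. This polynomial has the form $M(\xi)/(1+\xi)^n$ with $\deg M\le n$. Scaling $M$ gives \eqref{eq:exact}.
\end{proof}

\subsection{Informativity for quadratic stabilization}\label{sec:LMI}
In this subsection, we identify elements of $\Pp_0$ and $\Pp_1$ with their coefficient matrices $[A_0\ \cdots\ A_{L-1}]\in\R^{p\times qL}$. A matrix $C=[C_0\ \cdots\ C_{L-1}]\in\R^{m\times qL}$ represents the controller $[I_m\ \ 0]\xi^L+\sum_\ell C_\ell\xi^\ell$. Let
\[
\Lambda\coloneqq\begin{bmatrix}0_{q(L-1)\times q}&I_{q(L-1)}\end{bmatrix},\qquad
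U\coloneqq\begin{bmatrix}0_{(qL-p)\times p}\\I_p\end{bmatrix}.
\]
The next definition is that of \cite{Wakaiki}, written for the inverse of the Lyapunov matrix.

\begin{definition}
The data are \emph{informative for quadratic stabilization at level $\eta$} if there exist $C\in\R^{m\times qL}$ and $\Phi\in\mathbb{S}^{qL}$ with $\Phi>0$ such that
\begin{equation}\label{eq:lyap}
\He\left(\begin{bmatrix}-\Lambda\\C\\R\end{bmatrix}\Phi\right)>0\quad\text{for all $R\in\Sigma_\eta$.}
\end{equation}
\end{definition}

The stacked matrix is the negative of the block companion matrix of the closed loop, so \eqref{eq:lyap} implies stabilization.

Let $\bar R\in\Sigma_\eps$ satisfy $\theta\coloneqq\eps s(\bar R)\le1/10$, and write
\[
\El_1(\bar R,\eps)=\Big\{R_c+\sum_{i=1}^dg_iV_i:|g|\le1\Big\},
\]
where $R_c$ minimizes $\|\cdot\|_{\bar R}$ on $\Pp_1$ and $V_1,\dots,V_d\in\Pp_0$. The decision variables are $\Phi\in\mathbb{S}^{qL}$, $D\in\R^{m\times qL}$, $Y\in\mathbb{S}^p$, and skew-symmetric matrices $W_1,\dots,W_d\in\R^{p\times p}$. Define
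\[
F\coloneqq\He\begin{bmatrix}-\Lambda\Phi\\D\\R_c\Phi\end{bmatrix},\qquad
Z_i\coloneqq V_i\Phi+W_iU^\top,\qquad Z\coloneqq\begin{bmatrix}Z_1\\\vdots\\Z_d\end{bmatrix},
\]
and consider the LMIs
\begin{equation}\label{eq:LMI}
\Phi>0,\qquad\begin{bmatrix}F-UYU^\top&Z^\top\\Z&I_d\otimes Y\end{bmatrix}>0 .
\end{equation}

\begin{theorem}\label{thm:LMI}
Let $c\coloneqq1$ if $p=1$ and $c\coloneqq2\sqrt{p/3}$ if $p\ge2$. Then the following statements hold.
\begin{enumerate}[label=\textup{\alph*)}]
\item If \eqref{eq:LMI} is feasible, then the data are informative for quadratic stabilization at level $\eps$, with $C=D\Phi^{-1}$.
\item If $(2c+1)\theta<1$ and the data are informative for quadratic stabilization at level
\[
\frac{c(1+\theta)}{1-(2c+1)\theta}\,\eps,
\]
then \eqref{eq:LMI} is feasible.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F_i\coloneqq\He(UV_i\Phi)=\He(UZ_i)$. For $D=C\Phi$ and $R=R_c+\sum_ig_iV_i$, the left-hand side of \eqref{eq:lyap} equals $F+\sum_ig_iF_i$. The second inequality in \eqref{eq:LMI} is equivalent to $Y>0$ and
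\begin{equation}\label{eq:schur}
F>UYU^\top+\sum_{i=1}^dZ_i^\top Y^{-1}Z_i .
\end{equation}

a) Let $|g|\le1$. Expanding
$\sum_i(g_iYU^\top+Z_i)^\top Y^{-1}(g_iYU^\top+Z_i)\ge0$
shows that the right-hand side of \eqref{eq:schur} is at least $-\sum_ig_iF_i$. Thus \eqref{eq:lyap} holds on $\El_1(\bar R,\eps)\supseteq\Sigma_\eps$.

b) We have $\|R_c+A\|_{\bar R}^2=\|R_c\|_{\bar R}^2+\|A\|_{\bar R}^2$ for $A\in\Pp_0$. Hence $R_c+\sum_ig_iV_i\in\El_c(\bar R,\eps)$ whenever $|g|\le c$. By Lemma~\ref{lem:enclosure} and the hypothesis, there exist $\Phi>0$ and $D$ such that
\begin{equation}\label{eq:robust}
F+\sum_ig_iF_i>0\quad\text{for all $|g|\le c$.}
\end{equation}
If $p=1$, then \eqref{eq:robust} reads $F+\He(Ug^\top Z)>0$ for all $|g|\le1$. Petersen's lemma \cite{Petersen} states that this is equivalent to $F>YUU^\top+Y^{-1}Z^\top Z$ for some scalar $Y>0$, which is \eqref{eq:schur}.

Let $p\ge2$. By \eqref{eq:robust}, $F>0$, and the matrices $\widetilde F_i\coloneqq F^{-1/2}F_iF^{-1/2}$ satisfy $\|\sum_ig_i\widetilde F_i\|\le|g|/c'$ for some $c'>c$. Let $\Omega\coloneqq U^\top F^{-1}U$, and let $P$ be the orthogonal projection onto $\Ran(F^{-1/2}U)$, which has rank $p$. Choose $W_i$ so that
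\[
\Omega Z_iF^{-1}U=\Omega V_i\Phi F^{-1}U+\Omega W_i\Omega
\]
is symmetric. Then $\widetilde Z_i\coloneqq F^{-1/2}UZ_iF^{-1/2}$ satisfies $P\widetilde Z_i=\widetilde Z_i$ and $\He\widetilde Z_i=\widetilde F_i$, and $\widetilde Z_iP$ is symmetric. Consequently,
\[
\widetilde Z_i=P\widetilde F_i(I-P/2).
\]
For every unit vector $v$ and every $x$, we have $\sum_i(v^\top\widetilde F_ix)^2\le|x|^2/c'^2$. Summing over an orthonormal basis of $\Ran P$ gives
\[
\sum_i\widetilde Z_i^\top\widetilde Z_i\le\frac{p}{c'^2}(I-P/2)^2<\frac34\Big(I-\frac34P\Big).
\]
For $Y\coloneqq\frac34\Omega^{-1}$, the inequality \eqref{eq:schur} is congruent to $I>\frac34P+\frac43\sum_i\widetilde Z_i^\top\widetilde Z_i$, and hence it holds.
\end{proof}

\section{Hardness under the rank condition alone}\label{sec:hard}
For equation noise, the counterpart of Assumption~\ref{as:basic} is enough for an exact LMI test \cite{Wakaiki}. We now show that for measurement noise, it is not enough even for a crude approximation. We use the NP-complete \textsc{Subset Sum} problem \cite{GJ}: given positive integers $\sigma_1,\dots,\sigma_n$ with $n\geq2$, decide whether $\sigma_1$ is the sum of a subfamily of $\sigma_2,\dots,\sigma_n$.

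\begin{theorem}\label{thm:hard}
Let $m=p=1$, and let the input be either noisy or exact. Given an instance of \textsc{Subset Sum} and an integer $G\ge1$, one can construct, in time polynomial in their bit length, an order $L$ depending only on $n$, an integer $\eps$, and piecewise polynomial data with rational coefficients and breakpoints such that Assumption~\ref{as:basic} holds for some $R_s$ and the following statements are true.
\begin{enumerate}[label=\textup{\alph*)}]
\item If the instance has no solution, then the data are informative for quadratic stabilization at level $G\eps$.
\item If the instance has a solution, then $\Sigma_\eps$ contains a system $R$ with $R(1)=0$.
\end{enumerate}
\end{theorem}

The system in b) has an unstable uncontrollable mode, so no feedback of any kind stabilizes it. The theorem therefore applies to every notion of informativity between quadratic stabilization and stabilizability. One may take $G=2^{L^k}$ for any fixed $k$.

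In the proof, $X\lesssim Y$ means that $X\le2^{\mathrm{poly}(b)}Y$. Here $b$ is the bit length of the instance, and the polynomial is absolute. The implied constants do not depend on $G$ or on the parameters $T$ and $h$ below. We set
\[
T\coloneqq G^2\,2^{b^{k_0}},\qquad h\coloneqq(GT)^{-2},\qquad\mu\coloneqq GT^{-1/2},
\]
where the absolute constant $k_0$ is so large that $\mu$ is small compared with the reciprocals of all the finitely many implied constants. Bounds on the solutions of rational linear systems come from Cramer's rule.

\subsection{Construction of the data}
Define
\[
\mathcal{X}\coloneqq\Big\{x=(x_0,\dots,x_n)\in\R^{n+1}:\sigma_1x_1=\sum_{i=2}^n\sigma_ix_i\Big\}.
\]
We call $x$ \emph{Boolean} if $x_0=1$ and $x_1,\dots,x_n\in\{0,1\}$. The Boolean points of $\mathcal{X}$ with $x_1=1$ correspond to the solutions of the instance. The only other Boolean point of $\mathcal{X}$ is $x^\circ\coloneqq(1,0,\dots,0)$.

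For $i=1,\dots,n$, let
\[
(\rho_{4i-3},\rho_{4i-2},\rho_{4i-1},\rho_{4i})\coloneqq(x_0-x_i,\ x_i,\ x_i-x_0,\ -x_i),
\]
and define
\[
r_x(z)\coloneqq\sum_{k=1}^{4n}\frac{\rho_k}{z-k},\qquad
\varpi(z)\coloneqq\prod_{k=1}^{4n}(z-k),\qquad
\alpha_x\coloneqq-\frac{\varpi r_x}{2n}.
\]
Since $\sum_k\rho_k=0$ and $\sum_kk\rho_k=-2nx_0$, the polynomial $\alpha_x(z)$ equals $x_0z^{4n-2}$ plus terms of lower degree. Let $P(\nu)\coloneqq\prod_{j=0}^n(\nu-4nj)^2$ and $L\coloneqq2+(4n+4)(4n-2)$. Define $S_x\coloneqq[b_x\ \ a_x]\in\Pp$ by
\[
b_x(\xi)\coloneqq x_0-x_1+\sum_{i=1}^nx_i(1-\xi^2)^i,\qquad
a_x(\xi)\coloneqq(\xi^2-1)\,\alpha_x(P(-\xi^2)).
\]
The map $x\mapsto S_x$ is linear, $a(S_x)=x_0$, and $b_x$ determines $x$.

We describe the data in terms of a scaled input $v$. The actual input is $u=Tv$, and $S=[S_v\ \ S_y]$ stands for the actual system $[S_v/T\ \ S_y]$. We keep the notation $f_S$ and $\Sigma_\eta$ in the scaled variables. If $S\in\Sigma_\eta$, then the Cauchy--Schwarz inequality gives
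\begin{equation}\label{eq:test}
|f_S(\phi)|\le\eta\big(\|S_y(-\partial)\phi\|+T^{-1}\|S_v(-\partial)\phi\|\big)
\end{equation}
for all real or complex test functions $\phi$. There are two kinds of trajectories.

\emph{Short trajectories.} Choose a rational basis, of polynomial bit length, of the linear functionals on $\Pp$ that vanish on $\{S_x:x\in\mathcal{X}\}$. Write each member as $\ell(S)=\sum_{j=0}^LS_jz_j$, where $S_j$ is the coefficient of $\xi^j$ and $z_j\in\mathbb{Q}^2$. Let $w^\ell(t)\coloneqq\sum_jz_jt^j/j!$. Then
\begin{equation}\label{eq:jet}
|S(\partial)w^\ell(t)-\ell(S)|\lesssim|S|\,t\quad\text{for $0\le t\le1$.}
\end{equation}
For each $\ell$, we include the trajectory $(v,y)=h^{-L-1}w^\ell$ on $[0,h]$.

\emph{Long trajectory.} On an interval of length $2T$, which we write as $[-T,T]$, let
\[
y=0,\qquad v=\varpi(P(-\partial^2))\psi,\qquad\psi(t)\coloneqq\max\{1-9n^2t^2,0\}^{2L+1}.
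\]
The differential operator here has order at most $2L$. With $\widehat\psi(\omega)\coloneqq\int e^{-i\omega t}\psi(t)\,dt$, we have $\widehat v(\omega)=\varpi(P(\omega^2))\widehat\psi(\omega)$. Moreover, $\widehat\psi(\omega)\ge\frac12\int\psi\gtrsim1$ for $|\omega|\le3n$.

The short trajectories confine a consistent system to the family $S_x$. The long one penalizes every undamped mode that the input excites, because such a mode keeps oscillating while the recorded output is zero.

\subsection{Analysis of the consistent systems}
\begin{lemma}\label{lem:complete}
One has $J(S_x)\lesssim1$ for every Boolean $x\in\mathcal{X}$.
\end{lemma}
\begin{proof}
We use noise in the output only. On a short trajectory, $\ell(S_x)=0$, so \eqref{eq:jet} shows that the residual $g\coloneqq h^{-L-1}S_x(\partial)w^\ell$ satisfies $\sup|g|\lesssim h^{-L}$. Solve $a_x(\partial)e=g$ with zero initial conditions. Then $\sup|e^{(j)}|\le h^{L-j}\sup|e^{(L)}|$ for $j\le L$. Since $h$ is small, $\sup|e^{(L)}|\le2\sup|g|$, and hence $\sup|e|\lesssim1$.

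For the long trajectory, note that the nonzero numbers $\rho_k$ are $1,-1,1,-1,\dots$, in this order. Let $z\ge0$ not be a pole of $r_x$. The terms of $r_x(z)$ with poles to the left of $z$ alternate in sign and decrease in modulus away from $z$. The same is true on the right, and the two sums have the same sign when both are nonempty. Bounding a nonempty sum by its first two terms gives $|r_x(z)|\ge(z+4n)^{-2}$. Define a real function $e$ on $\R$ by
\[
\widehat e(\omega)\coloneqq\frac{b_x(i\omega)\widehat v(\omega)}{a_x(i\omega)}
=\frac{2n\,b_x(i\omega)\widehat\psi(\omega)}{(1+\omega^2)\,r_x(P(\omega^2))}.
\]
Then $a_x(\partial)e=b_x(\partial)v$, so $e$ is an admissible noise. Since $|\widehat e(\omega)|\lesssim(1+|\omega|)^{2L}|\widehat\psi(\omega)|$, we obtain $\|e\|\lesssim1$.
\end{proof}

We fix an integer $\eps\lesssim1$ that exceeds the bound in Lemma~\ref{lem:complete}.

\begin{lemma}\label{lem:sound}
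For every $S\in\Sigma_{G\eps}$, there is a Boolean $x^\star\in\mathcal{X}$ with $|S-S_{x^\star}|\lesssim\mu$.
\end{lemma}
\begin{proof}
On a short trajectory, take $\phi(t)=h^{-2L-1}t^L(h-t)^L$. Then $1\lesssim\int\phi\le1$ and $\|\phi^{(j)}\|\lesssim h^{-L-1/2}$ for $j\le L$. From \eqref{eq:test} and \eqref{eq:jet}, we obtain
\[
|\ell(S)|\lesssim(h+G\sqrt h)|S|\lesssim|S|/T .
\]
Hence $\widetilde S\coloneqq S/|S|$ can be written as
\[
\widetilde S=S_x+E,\qquad x\in\mathcal{X},\quad|E|\lesssim1/T,\quad1\lesssim|x|\lesssim1 .
\]
By homogeneity, $\widetilde S$ also satisfies \eqref{eq:test} with $\eta=G\eps$.

We claim that every noninteger zero $\zeta\in(1,4n)$ of $r_x$ satisfies
\begin{equation}\label{eq:near_integer}
\operatorname{dist}(\zeta,\mathbb{Z})\lesssim\mu .
\end{equation}
For $j=0,\dots,n$, we have $P(4nj)=0$ and $P(4nj+2n)\ge4n$, so $P(\nu_j)=\zeta$ for some $\nu_j\in[4nj,4nj+2n]$. These $n+1$ points are at least $1$ apart. The function $b_x(i\omega)$ is a polynomial of degree at most $n$ in $\omega^2$ that determines $x$. By Lagrange interpolation, there exists $j$ such that $\omega\coloneqq\sqrt{\nu_j}\le3n$ satisfies $|b_x(i\omega)|\gtrsim1$. Since $a_x(i\omega)=0$, it follows that
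\[
|\widetilde S_v(i\omega)|\gtrsim1\quad\text{and}\quad|\widetilde S_y(i\omega)|\lesssim1/T .
\]
Take $\chi\in\Hs[-1,1]$ with $\chi=1$ on $[-1/2,1/2]$ and $\sup|\chi^{(k)}|\lesssim1$ for $k\le L$. On the long trajectory, let $\phi(t)\coloneqq e^{-i\omega t}\chi(t/T)$. Since $\chi(t/T)=1$ on the support of $v$,
\[
|f_{\widetilde S}(\phi)|=|\widetilde S_v(i\omega)\,\varpi(\zeta)\,\widehat\psi(\omega)|\gtrsim\operatorname{dist}(\zeta,\mathbb{Z}).
\]
On the other hand, the Leibniz rule gives $\sup|\widetilde S_y(-\partial)\phi|\lesssim1/T$ and $\sup|\widetilde S_v(-\partial)\phi|\lesssim1$. The right-hand side of \eqref{eq:test} is therefore $\lesssim GT^{-1/2}=\mu$. This proves \eqref{eq:near_integer}.

Suppose that $\rho_k\rho_{k+1}>0$. Then $r_x$ has a zero $\zeta\in(k,k+1)$. If $k'$ is an integer nearest to $\zeta$, then $r_x(\zeta)=0$ yields $|\rho_{k'}|\le2|\zeta-k'|\sum_j|\rho_j|$. Hence $\min\{|\rho_k|,|\rho_{k+1}|\}\lesssim\mu$ by \eqref{eq:near_integer}. If $x_i\ne0$ and $x_i\ne x_0$, then $\rho_{4i-2}=x_i$ has the same sign as one of its two neighbors $\pm(x_0-x_i)$. Therefore
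\[
\min\{|x_i|,|x_0-x_i|\}\lesssim\mu\quad\text{for all $i=1,\dots,n$.}
\]
Since $|x|\gtrsim1$, we conclude that $|x_0|\gtrsim1$ and that $|x/x_0-x^\star|\lesssim\mu$ for some Boolean $x^\star$. The integer $\sigma_1x_1^\star-\sum_{i\ge2}\sigma_ix_i^\star$ has modulus less than $1$, so $x^\star\in\mathcal{X}$. Finally, $S=(S_x+E)/(x_0+a(E))$, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The construction takes polynomial time, and $S_{x^\circ}\in\Sigma_\eps$. Suppose that $A\in\Pp_0$ annihilates the data. The short trajectories give $\ell(A)=0$ for all $\ell$, so $A=S_x$ for some $x$. The long one gives $b_x(\partial)v=0$. Since $v$ is nonzero and compactly supported, $b_x=0$ and hence $A=0$. Thus Assumption~\ref{as:basic} holds.

If the instance has a solution, let $x\in\mathcal{X}$ be Boolean with $x_1=1$. Then $S_x\in\Sigma_\eps$ and $b_x(1)=a_x(1)=0$, which proves b).

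If it has no solution, then Lemma~\ref{lem:sound} shows that $|S-S_{x^\circ}|\lesssim\mu$ for all $S\in\Sigma_{G\eps}$. We have $b_{x^\circ}=1$. Division with remainder gives $C_u$, monic of degree $L$, and $C_y$, of degree less than $L$, such that $C_ua_{x^\circ}-C_y=(\xi+1)^{2L}$. The controller $[C_u\ \ C_y]$ stabilizes $S_{x^\circ}$. Let $\Phi>0$ make the left-hand side of \eqref{eq:lyap} equal to the identity for this pair. It is the unique solution of a rational linear system of polynomial size, so $\|\Phi\|\lesssim1$. Hence \eqref{eq:lyap} holds on all of $\Sigma_{G\eps}$. The substitution $u=Tv$ is a similarity transformation of the closed loop that preserves the form of the controller. This proves a).
\end{proof}

\begin{remark}
If the equation $x_1=x_0$ is added to the definition of $\mathcal{X}$, then the two lemmas show that $\inf J\le\eps$ when the instance has a solution and $\inf J\ge G\eps$ otherwise. Thus the least-squares misfit is also NP-hard to approximate within the factor $G$. The reduction uses several trajectories whose durations, written in binary, differ exponentially. It makes no claim about a single trajectory of moderate length. \rend
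\end{remark}

\section{Example}\label{sec:example}
We consider the unstable system $y'=y+u$, that is, $R_s=[-1\ \ \ \xi-1]$, with $\Gamma=I_2$. Suppose that the recorded signals are
\[
u(t)=\cos t-\sin t,\qquad y(t)=\sin t,\qquad0\le t\le\tau,
\]
where $\tau$ is a positive multiple of $2\pi$. We ask how large the noise bound $\eps$ may be.

Here $\|N_{R_s}\phi\|^2=\|\phi'\|^2+2\|\phi\|^2$. For $A=[\beta\ \ \alpha]\in\Pp_0$, solving the Dirichlet problem $-\phi''+2\phi=\beta u+\alpha y$ gives
\[
\|A\|_{R_s}^2=\frac{\tau}{6}(\alpha-\beta)^2+\Big(\frac\tau6-\frac{2\sqrt2}{9}\tanh\frac{\tau}{\sqrt2}\Big)\beta^2 .
\]
Since $\|N_A\phi\|=|A|\,\|\phi\|$, we obtain $s(R_s)\le3/\sqrt{\tau-2}$. Hence the results of Sections~\ref{sec:convex_proof}--\ref{sec:stab} apply whenever
\[
\eps\le\sqrt{\tau-2}/75 .
\]
In this range, Lemma~\ref{lem:enclosure} gives $|A|_{R_s}\le1/12$ for $R_s+A\in\Sigma_\eps$. As $|A|_{R_s}^2=|A|^2/(2+\pi^2/\tau^2)$, it follows that $|A|\le1/8$. The feedback $u=-2y$ yields $y'=-(1+\alpha-2\beta)y$, so it stabilizes every consistent system.

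For comparison, suppose that the measurement noise is absorbed into the equation noise of \cite{Wakaiki}, whose size is measured by the dual norm of $\|\phi'\|$. Even if $R_s$ is known, the bound on the squared size must be at least
\[
\eps^2\sup_{\phi\ne0}\frac{\|N_{R_s}\phi\|^2}{\|\phi'\|^2}=\eps^2\Big(1+\frac{2\tau^2}{\pi^2}\Big).
\]
The system $y'=0$ cannot be stabilized, and its residual $\cos t$ has squared size $\tau/2$. That approach therefore fails as soon as $\eps\ge\pi/(2\sqrt\tau)$. Its noise tolerance tends to zero as the experiment becomes longer, whereas the exact noise model tolerates noise of constant power.

\section{Concluding remarks}\label{sec:conclusion}
We have studied informativity under measurement noise without enlarging the noise class. Under condition \eqref{eq:main_cond}, whose constant is independent of the order and of the horizon, the consistent systems form a convex set that can be located without an initial model. This gives an exact convex characterization of informativity for stabilization of single-output systems, and an LMI with bounded conservatism for quadratic stabilization of general systems. Under the rank condition alone, the problem is NP-hard to approximate.

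Some questions remain open. Theorem~\ref{thm:exact} gives no bound on the degree $n$, and we have no exact convex characterization for $p\ge2$, where the closed-loop characteristic polynomial is not affine in the system. We also do not know whether Theorem~\ref{thm:hard} holds for a single trajectory.

\appendix
\section{Proof of Lemma~\ref{lem:coercive}}\label{sec:appendix}
Let $n\coloneqq pL$. The monic polynomial $\det R_y$ has $n$ zeros, all of modulus at most $\varrho$. Choose $\alpha\in[0,1/\bar\tau]$ at distance at least $1/(2n\bar\tau)$ from their real parts. This is possible because $n$ open intervals of length $1/(n\bar\tau)$ cannot cover $[0,1/\bar\tau]$. If $\operatorname{Re}\xi=\alpha$, then every zero $z$ satisfies
\[
\frac{1+|\xi|}{|\xi-z|}\le1+\frac{1+\varrho}{|\xi-z|}\le\beta\coloneqq1+2n\bar\tau(1+\varrho).
\]
Since $\|R_y(\xi)\|\le\varrho(1+|\xi|)^L$, we obtain on this line
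\[
\|R_y(\xi)^{-1}\|\le\frac{\|R_y(\xi)\|^{p-1}}{|\det R_y(\xi)|}\le\frac{\varrho^{p-1}\beta^n}{(1+|\xi|)^L}.
\]
Extend $\phi_k$ by zero. The transform $\phi_k\mapsto\int e^{\xi t}\phi_k(t)\,dt$ turns $-\partial$ into multiplication by $\xi$. Plancherel's theorem on the line $\operatorname{Re}\xi=\alpha$ therefore gives
\[
\|e^{\alpha t}\phi_k^{(\ell)}\|\le\varrho^{p-1}\beta^n\,\|e^{\alpha t}R_y(-\partial)^\top\phi_k\|,\qquad\ell=0,\dots,L .
\]
We have $1\le e^{\alpha t}\le3$ on $[0,\tau_k]$, and $R_y(-\partial)^\top\phi$ consists of the last $p$ components of $N_R\phi$. Summing the squares over $k$ completes the proof. \qed

\end{document}
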